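\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Lt}{\mathbb L^2}
\newcommand{\law}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bX}{\mathbf X}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nI}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Stochastic differential equations reflected in law\\ on arbitrary totally convex sets}
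\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Skorokhod problem in the Wasserstein space for every closed totally convex set of probability measures on $\R^d$ and, more generally, for every law invariant maximal monotone operator. No smoothness, interior or ellipticity condition is imposed. For the associated McKean--Vlasov equations with Lipschitz coefficients and common noise we prove strong existence, pathwise uniqueness, convergence of the penalization method and propagation of chaos. For constraints with bounded supports the particle system converges at a polynomial rate. The results cover constraints in the convex order and convex interaction potentials of arbitrary growth.
\end{abstract}

\section{Introduction}

This paper is concerned with stochastic differential equations (SDEs)
\begin{equation}\label{sde}
X_t=X_0+\int_0^tb(s,X_s,\mu_s)\,ds+\int_0^t\sigma(s,X_s,\mu_s)\,dW_s+\int_0^t\sigma^0(s,X_s,\mu_s)\,dB_s-K_t
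\end{equation}
in $\R^d$, $t\in[0,T]$. Here $W,B$ are independent Wiener processes and $\mu_t$ is the conditional law of $X_t$ given the common noise $B$. The process $K$ keeps $\mu_t$ in a prescribed set $\K$ of probability measures by pushing in a direction normal to
\[
D=\{X\in\Lt:\ \law(X)\in\K\}.
\]
We only assume that $D$ is nonempty, closed and convex when the probability space is $[0,1]$. The set $\K$ is then called closed and totally convex. A typical example is the set of all laws dominated by a given law in the convex order. More generally, the normal cone of $D$ may be replaced by any law invariant maximal monotone operator in $\Lt$.

When the constraint concerns the paths, reflected SDEs in convex domains were solved by Tanaka \cite{ta}, and the extension to maximal monotone operators in $\R^d$ is due to C\'epa \cite{ce} (see, e.g., \cite{qg} for coefficients depending on the law). Constraints $Eh(X_t)\ge0$ with a deterministic compensator $K$ were introduced by Briand, Elie and Hu \cite{beh} and by Briand, Chaudru de Raynal, Guillin and Labart \cite{bcgl}. Falkowski and S\l omi\'nski \cite{fs} treated two such constraints, and a multidimensional version is given in \cite{jlm}. As in \cite{fs}, we first solve a Skorokhod problem in law for a given input process, allowing $K$ to have unbounded variation, and then obtain the SDE as a fixed point.

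The problem for general totally convex sets was posed by Jabir \cite{ja}. He constructed a weak solution by penalization, assuming that $\K$ has an interior point in a suitable sense, that $\sigma^0=0$, and that $b,\sigma$ are smooth and bounded with $\sigma$ uniformly elliptic. As pointed out in \cite{bcch} and \cite{cdf}, this leaves open uniqueness, the particle approximation and the case of common noise. Briand, Cardaliaguet, Chaudru de Raynal and Hu \cite{bcch} answered these questions for sets $\{H\ge0\}$ given by one smooth functional $H$, not necessarily concave, whose derivative does not degenerate near the boundary. Coghi et al.\ \cite{cdf} proved well-posedness and propagation of chaos, with rate $(\log N)^{-1/2}$, for one nonsmooth constraint: laws on $[0,1]$ with prescribed mean. For equations without noise, a theory covering all law invariant maximal monotone operators was developed by Cavagnari, Savar\'e and Sodini \cite{css}. In the present paper we answer the three questions for every such operator, and we remove the interior, ellipticity, smoothness and boundedness assumptions of \cite{ja}. We do not consider nonconvex or time-dependent constraints, or oblique reflection.

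There are two difficulties. The set $D$ usually has no interior points in $\Lt$, even relative to its affine hull, while $t\mapsto W_t$ is a curve of infinite length in $\Lt$. Moreover, estimates in $\Lt$ say nothing about the paths of $X$.

In Section 2 we overcome the first difficulty. We show that law invariance alone forces an interior condition in the $\mathbb L^\infty$ sense, relative to the range of an explicit projection $\Pi$. We then define the Skorokhod problem $X=Y-K$, prove uniqueness, and estimate the expected variation of $\Pi K$.

Section 3 deals with the second difficulty. We show that solutions which converge in $\Lt$, with bounded expected variations, converge uniformly in probability. This gives existence for a class of inputs which contains fractional Brownian motion with any Hurst index.

In Section 4 we prove that \eqref{sde} has a unique strong solution for Lipschitz coefficients and square integrable $X_0$, and that it is the limit of the penalized equations (Theorem \ref{thm:sde}).

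In Section 5 we prove that the reflected system of $N$ particles $x^1,\dots,x^N$ approaches conditionally independent copies $X^1,\dots,X^N$ of the solution (Theorem \ref{thm:chaos}). If the measures in $\K$ are carried by a fixed ball and the initial values are chosen by projection, then
\[
\sup_{t\le T}\frac1N\sum_{i=1}^NE|x^i_t-X^i_t|^2\le C_\gamma N^{-\gamma}\qquad\text{for every }\gamma<\frac1{2\max(d,4)}
\]
(Theorem \ref{thm:rate}). Known facts on monotone operators are collected in the Appendix.

We use the following notation. $\mathcal P_2(\R^d)$ is the set of laws with finite second moment and $\W_p$ is the Wasserstein distance of order $p$. We write $\Lt=\Lt(\Omega;\R^d)$, and $\|\cdot\|$ is its norm. The \emph{extension} of $\Omega$ is $\Omega\times[0,1]$ with the product measure. By $\mathcal C$ we denote the class of processes $X$ on $[0,T]$ with continuous paths such that $t\mapsto X_t$ is continuous in $\Lt$. For a process $R$, $|R|\le\delta$ means that $\sup_t|R_t|\le\delta$ a.s., and $|R|_t$ is the variation of $R$ on $[0,t]$. Finally, $\V$ is the class of absolutely continuous processes $V$ with
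\[
\|V\|_\V^2=E|V_0|^2+E\int_0^T|\dot V_t|^2\,dt<\infty .
\]

\section{The Skorokhod problem in the Wasserstein space}

Let $\bA\subset\mathcal P_2(\R^d\times\R^d)$. On each probability space it defines the multivalued operator
\[
A=\{(X,\xi)\in\Lt\times\Lt:\ \law(X,\xi)\in\bA\}.
\]
Throughout the paper we make the following assumption.
\begin{enumerate}
\item[(H)] If $\Omega=[0,1]$ with the Lebesgue measure, then $A$ is maximal monotone.
\end{enumerate}
Let $\K$ be the $\W_2$-closure of the set of first marginals of elements of $\bA$, and let $D=\{X\in\Lt:\law(X)\in\K\}$. By Lemma \ref{lem:app}, $A$ is maximal monotone on every probability space and $D$ is the closure of its domain. We write $J_\lambda=(I+\lambda A)^{-1}$ and $A_\lambda=(I-J_\lambda)/\lambda$. In Sections 2 and 3 the constants depend only on $\bA$ and $T$, and never on the probability space.

\begin{example}\label{ex1}
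(a) Let $\Phi:\mathcal P_2(\R^d)\to(-\infty,\infty]$ be proper and lower semicontinuous, and let $X\mapsto\Phi(\law(X))$ be convex on $\Lt([0,1];\R^d)$. The subdifferential of this function is maximal monotone and law invariant (see \cite{css}), so it satisfies (H). One may take $\Phi(\mu)=\iint w(x-y)\,\mu(dx)\mu(dy)$ for any lower semicontinuous convex $w:\R^d\to[0,\infty]$ with $w(0)<\infty$.

(b) If $\Phi=0$ on a nonempty closed totally convex set $\K$ and $\Phi=\infty$ elsewhere, then $A$ is the normal cone of $D$ and $J_\lambda$ is the projection on $D$. We call this the \emph{case of reflection}. It includes any consistent family of constraints $\int\varphi\,d\mu\le c_\varphi$ with lower semicontinuous convex $\varphi$. Examples are upper bounds in the convex and increasing convex orders, and a prescribed mean combined with a convex state constraint. It also includes upper bounds on the variance, on the diameter of the support and on expected shortfalls.
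\end{example}

Let $F_0\subset\R^d$ be the span of the differences of means of elements of $\K$. Let $F_1$ be the span of the vectors $x-x'$, where $x,x'\in\supp\mu$ for some $\mu\in\K$. Denote by $\pi_0,\pi_1$ the orthogonal projections on $F_0,F_1$, and set
\[
\Pi Z=\pi_0EZ+\pi_1(Z-EZ),\qquad Z\in\Lt.
\]
Then $\Pi$ is an orthogonal projection in $\Lt$, it preserves $\mathcal C$ and $\V$, and $|R|\le\delta$ implies $|\Pi R|\le3\delta$. The next result replaces the interior ball used in \cite{ta,ce} and the interior assumption of \cite{ja}.

\begin{proposition}\label{prop:int}
There exist $a\in\R^d$, $r>0$ and finitely supported $\gamma_1,\dots,\gamma_n\in\bA$ such that on every probability space
\begin{enumerate}[\bf(i)]
\item $X-a=\Pi(X-a)$ for every $X\in D$,
\item for every $\xi\in\Lt$ there is a pair $(\alpha,\beta)$ on the extension, with law in $\{\gamma_1,\dots,\gamma_n\}$, such that $rE|\Pi\xi|\le E\ip{\alpha-a}{\xi}$.
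\end{enumerate}
\end{proposition}
\begin{proof}
If $Z$ takes finitely many values, then so does $(J_\lambda Z,A_\lambda Z)\in A$, by Lemma \ref{lem:app}. Since $J_\lambda$ is continuous and $J_\lambda Z\to Z$ for $Z\in D$ as $\lambda\to0$, the first marginals of finitely supported elements of $\bA$ are dense in $\K$. Hence they already generate $F_0$ and $F_1$. We can therefore choose finitely supported $\gamma_1,\dots,\gamma_n\in\bA$ and atoms $p_i=(x_i,y_i)$, $p_i'=(x_i',y_i')$ of $\gamma_i$, repetitions being allowed, with the following properties. If $m_i$ is the mean of the first marginal of $\gamma_i$, then the vectors $m_i-m_j$ span $F_0$, and the vectors $x_i-x_i'$ span $F_1$. Put $a=\frac1n\sum_im_i$. For $X\in D$ we have $EX-a\in F_0$ and $X-EX\in F_1$ a.s., which is (i).

Let $\theta>0$ be the smallest mass of the chosen atoms and $v_i=\theta(x_i-x_i')$. Given $\xi$, set $s_i=\operatorname{sgn}\ip{v_i}{\xi-E\xi}$ and $u_i=(s_i-Es_i)/2$. Then $|u_i|\le1$ and $Eu_i=0$. On the extension take $(\alpha_i,\beta_i)$ whose conditional law given $\omega$ is
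\[
\gamma_i+\theta u_i(\omega)(\delta_{p_i}-\delta_{p_i'}).
\]
Its law is $\gamma_i$, and the conditional mean of $\alpha_i$ is $m_i+u_iv_i$. Thus
\[
e_i:=E\ip{\alpha_i-a}{\xi}=\ip{m_i-a}{E\xi}+\tfrac12E|\ip{v_i}{\xi-E\xi}|.
\]
The vectors $m_i-a$ span $F_0$ and sum to zero, and the $v_i$ span $F_1$. Hence there is $r>0$ such that $\max_i\ip{m_i-a}{y}\ge2r|\pi_0y|$ and $\frac1{2n}\sum_i|\ip{v_i}{y}|\ge2r|\pi_1y|$ for all $y\in\R^d$. Consequently,
\[
\max_ie_i\ge2r|\pi_0E\xi|,\qquad \max_ie_i\ge\frac1n\sum_ie_i\ge2rE|\pi_1(\xi-E\xi)|.
\]
Averaging these two inequalities gives (ii).
\end{proof}

By (i), $E\ip{X-X'}{\xi}=E\ip{X-X'}{\Pi\xi}$ for $X,X'\in D$. Since $A$ is maximal, it follows that
\begin{equation}\label{proj}
(X,\xi)\in A\quad\Longrightarrow\quad(X,\Pi\xi)\in A.
\end{equation}

\begin{definition}\label{def:sp}
Let $Y\in\mathcal C$ and $Y_0\in D$. A pair $(X,K)\in\mathcal C\times\mathcal C$ with $K_0=0$ solves the Skorokhod problem for $Y$, written $(X,K)=\SP(Y)$, if
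\begin{enumerate}[\bf(i)]
\item $X_t=Y_t-K_t\in D$ for $t\in[0,T]$,
\item the process $L=\Pi K$ satisfies $E|L|_T<\infty$, and $\int_0^t\ip{X_u}{dL_u}$ is integrable for every $t$,
\item for all $s<t$ and every $(\alpha,\beta)\in A$ on the extension with $\alpha$ bounded,
\[
E\int_s^t\ip{X_u-\alpha}{dL_u-\beta\,du}\ge0 .
\]
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:sp}
(a) By the transfer theorem \cite[Theorem 6.10]{ka}, every coupling of $(X,K)$ with a test pair can be realized on the extension. Hence being a solution is a property of the law of $(X,K)$.

(b) Put $\hat Y=a+\Pi(Y-a)$. By Proposition \ref{prop:int}(i),
\begin{equation}\label{hat}
X=\hat Y-L,\qquad K=L+(Y-\hat Y).
\end{equation}
Thus $(X,K)=\SP(Y)$ if and only if $(X,K-Y+\hat Y)=\SP(\hat Y)$. The part $Y-\hat Y$ of the compensator is explicit and may have unbounded variation.

(c) If $K=\int_0^\cdot\xi_u\,du\in\V$ and $(X_u,\xi_u)\in A$ for a.e.\ $u$, then (ii) and (iii) hold by \eqref{proj}.

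(d) In the case of reflection it is enough to take $\beta=0$ in (iii). Passing to the limit in Riemann sums, we see that (iii) then means that $E\int_s^t\ip{X_u-Z_u}{dL_u}\ge0$ for all bounded continuous processes $Z$ with marginals in $\K$. If $\Omega$ is finite, a solution therefore solves the classical Skorokhod problem with normal reflection in the finite dimensional convex set $D$.
\end{remark}

The use of the resolvent at the midpoint in the next proof is taken from the finite dimensional theory \cite{ce}. The conditioning is needed because $|L|_T$ is only integrable.

\begin{lemma}\label{lem:mon}
Let $(X,K)=\SP(Y)$ and $(X',K')=\SP(Y')$ be defined on the same space, and let $s<t$. If $\int_s^t\ip{X-X'}{dL-dL'}$ is integrable, then its expectation is nonnegative.
\end{lemma}
\begin{proof}
All integrals are over $[s,t]$. Put $Z=(X+X')/2$, $\Lambda=L+L'$ and $e=E\int\ip X{dL}+E\int\ip{X'}{dL'}$. Since
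\[
\tfrac12\ip{X-X'}{dL-dL'}=\ip X{dL}+\ip{X'}{dL'}-\ip Z{d\Lambda},
\]
the variable $G=\int\ip Z{d\Lambda}$ is integrable, and we have to show that $EG\le e$.

Let $\mathcal H$ be a finite $\sigma$-field on the extension and $Z^{\mathcal H}_u=E(Z_u|\mathcal H)$. By Lemma \ref{lem:app}, $Z_u^{\mathcal H}\in D$, and $\alpha_u=J_\lambda Z_u^{\mathcal H}$, $\beta_u=A_\lambda Z_u^{\mathcal H}$ are $\mathcal H$-measurable. They are continuous functions of $u$ with values in a finite dimensional space. We apply (iii) to both solutions on the intervals of a partition of $[s,t]$, let the mesh tend to zero and add the results. This gives
\[
e-E\int\ip{\alpha}{d\Lambda}\ge2\int E\ip{Z_u-\alpha_u}{\beta_u}\,du=2\lambda\int\|\beta_u\|^2\,du\ge0,
\]
where we used $E\ip{Z_u-Z_u^{\mathcal H}}{\beta_u}=0$. As $\lambda\to0$, $\alpha_u\to Z_u^{\mathcal H}$ uniformly in $u$. Hence
\begin{equation}\label{cond}
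E\int\ip{Z^{\mathcal H}}{d\Lambda}\le e.
\end{equation}

Let $\theta\in(0,1)$ and choose a compact set $S\subset C([0,T];\R^d)$ with $P(Z\notin S)\le\theta^2$. Let $H=\{Z\notin S\}\cup\{U\le\theta\}$, where $U$ is the second coordinate of the extension. Then $\theta\le P(H)\le2\theta$ and $|E(Z_u|H)|\le2\|Z_u\|$. Divide $S$ into finitely many Borel sets $S_j$ of diameter at most $\theta$, and let $\mathcal H$ be generated by $H$ and the events $\{Z\in S_j\}\setminus H$. Outside $H$ we have $|Z^{\mathcal H}-Z|\le\theta$. Therefore
\[
\Big|E\int\ip{Z^{\mathcal H}}{d\Lambda}-EG\Big|\le\theta E|\Lambda|_T+E\Big[\mathbf 1_H\big(|G|+2|\Lambda|_T\sup_u\|Z_u\|\big)\Big].
\]
The right-hand side tends to zero with $\theta$, so \eqref{cond} yields $EG\le e$.
\end{proof}

For a process $Z$ on $\Omega$ we also write $Z$ for $(\omega,\tilde\omega)\mapsto Z(\omega)$, and $\tilde Z$ for $(\omega,\tilde\omega)\mapsto Z(\tilde\omega)$.

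\begin{corollary}\label{cor:uniq}
The Skorokhod problem has at most one solution. Every solution satisfies, $P\otimes P$-a.s.,
\begin{equation}\label{pair}
\int_s^t\ip{X_u-\tilde X_u}{dL_u-d\tilde L_u}\ge0,\qquad 0\le s<t\le T.
\end{equation}
\end{corollary}
\begin{proof}
If $Y=Y'$, then by \eqref{hat} the integral in Lemma \ref{lem:mon} over $[0,t]$ equals $-\frac12|X_t-X'_t|^2$. Hence $X=X'$.

Let $G$ be the integral in \eqref{pair} and $F=\{-m<G<0\}$, $m\in\mathbb N$. The set $F$ is symmetric, so the map which exchanges $\omega$ and $\tilde\omega$ on $F$ and is the identity elsewhere preserves $P\otimes P$. By Remark \ref{rem:sp}(a), the pair equal to $(\tilde X,\tilde K)$ on $F$ and to $(X,K)$ outside $F$ solves a Skorokhod problem on $\Omega\times\Omega$. Comparing it with $(X,K)$ in Lemma \ref{lem:mon} gives $E(G\mathbf 1_F)\ge0$, so $F$ is null. It remains to use continuity in $s,t$.
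\end{proof}

\begin{proposition}\label{prop:est}
Let $(X,K)=\SP(Y)$, $(X',K')=\SP(Y')$ and $V\in\V$.
\begin{enumerate}[\bf(i)]
\item There is a constant $c$ such that for every $t$,
\begin{equation}\label{var}
rE|L|_t\le E\int_0^t\ip{X_u-a}{dL_u}+c\int_0^t(1+\|X_u\|)\,du .
\end{equation}
\item If $|Y-V|\le r/6$, then $\sup_t\|X_t\|^2+E|L|_T\le C(1+\|V\|_\V^2)$.
\item If $|Y-Y'-V|\le\delta$, where $\delta\ge0$, then
\[
\sup_t\|X_t-X_t'\|^2\le C\big(\|V\|_\V^2+\delta^2+\delta E|L|_T+\delta E|L'|_T\big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $(\alpha,\beta)$ from Proposition \ref{prop:int} for $\xi=L_v-L_s$, $s<v$. By Definition \ref{def:sp}(iii),
\[
rE|L_v-L_s|\le E\int_s^v\ip{X_u-a}{dL_u}+\|\beta\|\int_s^v(\|\alpha\|+\|X_u\|)\,du .
\]
Only finitely many laws of $(\alpha,\beta)$ occur. Summing over dyadic partitions of $[0,t]$ and using monotone convergence, we obtain \eqref{var}.

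(ii) Let $R=\Pi(Y-V)$ and $U=X-a-R=\Pi(V-a)-L$. Then $|R|\le r/2$ and
\[
|U_t|^2=|U_0|^2+2\int_0^t\ip{U}{\Pi\dot V}\,du-2\int_0^t\ip{X-a}{dL}+2\int_0^t\ip R{dL}.
\]
By \eqref{var},
\[
\|U_t\|^2+rE|L|_t\le\|U_0\|^2+2\int_0^t\|U_u\|\,\|\dot V_u\|\,du+2c\int_0^t(1+|a|+r+\|U_u\|)\,du,
\]
and Gronwall's lemma applies.

(iii) Let $R=\Pi(Y-Y'-V)$ and $U=X-X'-R=\Pi V-(L-L')$. Then $|R|\le3\delta$ and
\[
|U_t|^2=|U_0|^2+2\int_0^t\ip U{\Pi\dot V}\,du-2\int_0^t\ip{X-X'}{dL-dL'}+2\int_0^t\ip R{dL-dL'}.
\]
The third term on the right is integrable because all the other terms are. By Lemma \ref{lem:mon} its expectation is at most zero. We conclude by Gronwall's lemma.
\end{proof}

\section{Stability and existence of solutions}

The following theorem turns convergence in $\Lt$ into convergence of paths. By \eqref{pair}, the compensator cannot move a particle away from the other particles. A particle lying in the support of their law is arbitrarily close to some of them, and so it cannot jump.

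\begin{theorem}\label{thm:ucp}
Let $X^n=Y^n-L^n$ be continuous processes on one probability space such that $\sup_nE|L^n|_T<\infty$ and each $(X^n,L^n)$ satisfies \eqref{pair}. Assume that $\sup_t|Y_t^n-Y_t|\to0$ in probability, where $Y^n,Y$ are continuous, and that $\sup_t\|X^n_t-X_t\|\to0$ for a continuous map $t\mapsto X_t\in\Lt$. Then $X$ has a continuous modification, $\sup_t|X^n_t-X_t|\to0$ in probability, and $E|Y-X|_T\le\liminf_nE|L^n|_T$.
\end{theorem}
\begin{proof}
Let $\mu_t=\law(X_t)$. For an open ball $O$ with rational centre and radius put $S_O=\{t:\mu_t(O)=0\}$. Only countably many points of $S_O$ are isolated in $S_O$ from the left. Choose a countable dense set $Q\subset[0,T]$ which contains $0$ and, for each $O$, these points and a dense subset of $S_O$. It is enough to prove the convergence along a subsequence of any given subsequence. We may therefore assume that a.s.\ $Y^n\to Y$ uniformly and $X^n_q\to X_q$ for all $q\in Q$.

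By Fatou's lemma, $\liminf_n|L^n|_T<\infty$ a.s. Hence a.s.\ $Y-X$ has finite variation on $Q$, and the limits
\[
X^-_\tau=\lim_{q\to\tau,\ q<\tau,\ q\in Q}X_q,\qquad\tau\in(0,T],
\]
exist. Put $X_0^-=X_0$. By continuity in $\Lt$, a.s.\ $X_q^-=X_q$ for all $q\in Q$. We claim that a.s.
\begin{equation}\label{supp}
X^-_\tau\in\supp\mu_\tau\qquad\text{for all }\tau\in[0,T].
\end{equation}
Indeed, a.s.\ $X_q\notin O$ for all $O$ and all $q\in Q\cap S_O$. A point $\tau\in S_O$ either belongs to $Q$ or is the limit of a strictly increasing sequence in $Q\cap S_O$. In both cases $X^-_\tau\notin O$, which proves \eqref{supp}.

Fix $\omega$ for which all the above properties hold and for which \eqref{pair} holds for all $n$ and a.e.\ $\tilde\omega$. Consider any subsequence along which $|L^n|_T(\omega)$ is bounded. We show that along it
\begin{equation}\label{cc}
t_n\to\tau\quad\Longrightarrow\quad X^n_{t_n}(\omega)\to z:=X_\tau^-(\omega).
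\end{equation}
By a diagonal choice there are $s_n\in Q$ with $s_n\le t_n$, $s_n\to\tau$ and $X^n_{s_n}(\omega)\to z$. For $u\in[s_n,t_n]$ let $R_u$ be the increment of $Y^n-\tilde Y^n$ over $[s_n,u]$, and let $w_n=\sup_u|R_u|$. The function $X^n-\tilde X^n-R$ has differential $-d(L^n-\tilde L^n)$. Expanding its square and using \eqref{pair}, we get
\[
|X^n_{t_n}-\tilde X^n_{t_n}|\le w_n+\Big(|X^n_{s_n}-\tilde X^n_{s_n}|^2+2w_n\big(|L^n|_T+|\tilde L^n|_T\big)\Big)^{1/2}.
\]
Regard both sides as functions of $\tilde\omega$. Then $w_n\to0$ a.s., $|\tilde L^n|_T$ is bounded in probability, and $\tilde X^n_{s_n},\tilde X^n_{t_n}\to\tilde X_\tau$ in $\Lt$. It follows that
\[
\limsup_n|X^n_{t_n}(\omega)-z|\le2|z-X_\tau(\tilde\omega)|\qquad\text{for a.e. }\tilde\omega.
\]
By \eqref{supp} the essential infimum of the right-hand side is zero. This proves \eqref{cc}.

Property \eqref{cc} means that $X^-(\omega)$ is continuous and is the uniform limit of the subsequence. Thus $X^-$ is a continuous modification of $X$, and for every $m$ we have
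\[
\mathbf 1_{\{|L^n|_T\le m\}}\sup_t|X^n_t-X_t^-|\to0\quad\text{a.s.}
\]
Since $|L^n|_T$ is bounded in probability, the convergence in probability follows. The last assertion is obtained by applying Fatou's lemma to sums over partitions.
\end{proof}

We call $V\in\V$ a \emph{$\delta$-approximation} of $Y$ if $V_0=Y_0$ and $|Y-V|\le\delta$. Let $\mathcal Y\subset\mathcal C$ be the class of processes which have a $\delta$-approximation for every $\delta>0$.

\begin{example}\label{ex:hol}
Let $Y_0\in\Lt$, and suppose that the $\kappa$-H\"older seminorm $h$ of $Y$ satisfies $Eh^{2/\kappa}<\infty$ for some $\kappa\in(0,1)$. Interpolate $Y$ linearly on the uniform grid with $m=1+\lfloor T(h/\delta)^{1/\kappa}\rfloor$ steps. The result $V$ satisfies $|Y-V|\le\delta$ and $|\dot V|\le m\delta/T$. Hence $Y\in\mathcal Y$ and
\begin{equation}\label{hol}
E\int_0^T|\dot V_t|^2\,dt\le C\delta^2\big(1+\delta^{-2/\kappa}Eh^{2/\kappa}\big).
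\end{equation}
This applies to fractional Brownian motions and, with any $\kappa<1/2$, to It\^o integrals of bounded processes.
\end{example}

Since $A_\lambda$ is Lipschitz continuous in $\Lt$, for every $Y\in\mathcal C$ the penalized equation
\begin{equation}\label{pen}
X_t^\lambda=Y_t-\int_0^tA_\lambda X_u^\lambda\,du
\end{equation}
has a unique solution $X^\lambda\in\mathcal C$. Put $\delta_0=r/12$.

\begin{theorem}\label{thm:sp}
If $Y\in\mathcal Y$ and $Y_0\in D$, then there is a unique solution $(X,K)=\SP(Y)$. As $\lambda\to0$, $\sup_t\|X^\lambda_t-X_t\|\to0$ and $\sup_t|X_t^\lambda-X_t|\to0$ in probability. Moreover, if $V^\delta$ are $\delta$-approximations of $Y$ and $(X^{(\delta)},K^{(\delta)})=\SP(V^\delta)$, then
\begin{equation}\label{wz}
\sup_t\|X_t-X_t^{(\delta)}\|^2\le C\delta\big(1+\|V^{\delta_0}\|_\V^2\big),\qquad\delta\le\delta_0 .
\end{equation}
\end{theorem}
\begin{proof}
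\emph{Step 1. Reduction to $Y=\hat Y$.} Let $\xi^\lambda=A_\lambda X^\lambda$ and $Z^\lambda=a+\Pi(X^\lambda-a)$. Then $Z^\lambda=J_\lambda X^\lambda+\lambda\Pi\xi^\lambda$, so $A_\lambda Z^\lambda=\Pi\xi^\lambda$ by \eqref{proj}. Thus $Z^\lambda$ solves \eqref{pen} with the input $\hat Y$. The difference $\zeta=X^\lambda-Z^\lambda=\lambda(\xi^\lambda-\Pi\xi^\lambda)$ solves $\zeta_t=f_t-\lambda^{-1}\int_0^t\zeta_u\,du$, where $f=Y-\hat Y$ and $f_0=0$. Hence
\[
\zeta_t=e^{-t/\lambda}f_t+\lambda^{-1}\int_0^te^{-(t-u)/\lambda}(f_t-f_u)\,du ,
\]
which tends to zero uniformly in $t$, both a.s.\ and in $\Lt$. By Remark \ref{rem:sp}(b) we may assume in Steps 2 and 3 that $Y=\hat Y$. Then $\zeta=0$, and $L^\lambda=\int_0^\cdot\xi_u^\lambda\,du$ satisfies $L^\lambda=\Pi L^\lambda$. If $V$ is a $\delta/3$-approximation of $Y$, then $\hat V$ is a $\delta$-approximation. In these steps we may therefore also take $V^\delta=\hat V^\delta$.

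\emph{Step 2. Convergence.} Let $\lambda\le1$ and $(\alpha,\beta)\in A$. Since $(X_u^\lambda-\lambda\xi_u^\lambda,\xi_u^\lambda)\in A$,
\begin{equation}\label{almost}
E\ip{X_u^\lambda-\alpha}{\xi_u^\lambda-\beta}\ge\lambda E\ip{\xi_u^\lambda}{\xi_u^\lambda-\beta}\ge-\lambda\|\beta\|^2/4 .
\end{equation}
Therefore the proof of \eqref{var} applies to $(X^\lambda,L^\lambda)$, with a larger $c$ independent of $\lambda$. For two solutions of \eqref{pen} with the same $\lambda$, the conclusion of Lemma \ref{lem:mon} holds because $A_\lambda$ is monotone. Parts (ii) and (iii) of Proposition \ref{prop:est} use only these two facts and \eqref{hat}, so they hold for the penalized equations uniformly in $\lambda$.

Let $X^{\lambda,\delta}$ solve \eqref{pen} with the input $V^\delta$, $\delta\le\delta_0$. Both $Y$ and $V^\delta$ are within $r/6$ of $V^{\delta_0}$. With $M=1+\|V^{\delta_0}\|_\V^2$ we obtain
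\begin{equation}\label{unif}
\sup_t\|X_t^\lambda\|^2+E|L^\lambda|_T\le CM,\qquad \sup_t\|X_t^\lambda-X_t^{\lambda,\delta}\|^2\le CM\delta .
\end{equation}
By Theorem \ref{thm:br}, for fixed $\delta$ the processes $X^{\lambda,\delta}$ converge in $C([0,T];\Lt)$ to a function with values in $D$. By \eqref{unif} the same is true of $X^\lambda$. Call the limit $X$.

By Lemma \ref{lem:app}, $\lambda\xi_u^\lambda=X^\lambda_u-j(X_u^\lambda)$ for a nonrandom $1$-Lipschitz map $j$ depending on $\lambda$ and $u$. Hence $(X^\lambda,L^\lambda)$ satisfies \eqref{pair}. Theorem \ref{thm:ucp} shows that $X\in\mathcal C$, that $X^\lambda\to X$ uniformly in probability, and that $L=Y-X$ has integrable variation.

\emph{Step 3. The limit is a solution.} Integration by parts gives
\[
\int_0^t\ip X{dL}=\int_0^t\ip{Y-V^\delta}{dL}+\ip{V_t^\delta}{L_t}-\int_0^t\ip{\dot V_u^\delta}{L_u}\,du-\tfrac12|L_t|^2 .
\]
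In particular, the left-hand side is integrable. The same identity holds for $(X^\lambda,L^\lambda)$. Its last three terms converge in $\mathbb L^1$ as $\lambda\to0$, and the $\mathbb L^1$ norm of the first term on the right is at most $CM\delta$. Since $\delta$ is arbitrary, $\int_0^t\ip{X^\lambda}{dL^\lambda}\to\int_0^t\ip X{dL}$ in $\mathbb L^1$. Integrating \eqref{almost} over $[s,t]$ and letting $\lambda\to0$, we get condition (iii) of Definition \ref{def:sp}.

Uniqueness is contained in Corollary \ref{cor:uniq}. Estimate \eqref{wz} follows from Proposition \ref{prop:est}(ii) and (iii) in the same way as \eqref{unif}.
\end{proof}

\begin{remark}
Some approximation property of $Y$ cannot be avoided. If $\K$ consists of all laws on the closed ball of radius $\delta$ about the origin, then the compensator is a process of integrable variation with $|Y-K|\le\delta$.
\end{remark}

\section{SDEs reflected in law}

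Let $(\Omega^i,\F^i,(\F_t^i),P^i)$, $i=0,1$, be filtered probability spaces. The first carries a Wiener process $B$ and the second a Wiener process $W$. Either process may be absent. We work on the completed product $\Omega$, with the usual augmentation $(\F_t)$ of the product filtration. By $E^1Z$ and $\law^1(Z)$ we denote the mean and the law of $Z(\omega^0,\cdot)$. From now on $\Pi$, $A_\lambda$ and $\SP$ act on $\Omega^1$ for fixed $\omega^0$. Thus $(X,K)=\SP(Y)$ means that this relation holds on $\Omega^1$ for $P^0$-a.e.\ $\omega^0$.

The coefficients $b,\sigma,\sigma^0$ are functions of $(\omega,t,x,\mu)$, progressively measurable for fixed $(x,\mu)$. Matrices carry the Hilbert--Schmidt norm. We assume that each $f\in\{b,\sigma,\sigma^0\}$ satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $E\int_0^T|f(t,0,\delta_{\{0\}})|^2\,dt<\infty$, where $\delta_{\{0\}}$ is the unit mass at the origin.
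\item[(A2)] $|f(t,x,\mu)-f(t,y,\nu)|\le\ell\,(|x-y|+\W_2(\mu,\nu))$ for a constant $\ell$.
\end{enumerate}

\begin{definition}
A pair $(X,K)$ of continuous adapted processes with $E\sup_t|X_t|^2<\infty$ is a strong solution of \eqref{sde} if \eqref{sde} holds with $\mu_t=\law^1(X_t)$ and $(X,K)=\SP(X+K)$.
\end{definition}

Let $\mathcal I$ be the Hilbert space of It\^o processes $Y=Y_0+\int f\,du+\int g\,dW+\int g^0\,dB$ with $\nI Y_T<\infty$, where
\[
\nI Y_t^2=E|Y_0|^2+E\int_0^t(|f_u|^2+|g_u|^2+|g_u^0|^2)\,du .
\]
We also write $\rho_t(U)^2=E\sup_{s\le t}E^1|U_s|^2$.

\begin{proposition}\label{prop:ito}
Let $Y\in\mathcal I$ and $\law^1(Y_0)\in\K$ a.s. Then there is a unique continuous adapted pair $(X,K)=\SP(Y)$. Writing $X=\Gamma(Y)$, we have
\begin{align}
E\sup_t|X_t|^2+E|L|_T&\le C(1+\nI Y_T^2),\label{ito1}\\
\rho_t(\Gamma(Y)-\Gamma(Y'))&\le C\nI{Y-Y'}_t,\qquad t\le T.\label{ito2}
\end{align}
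The first constant depends only on $\bA$ and $T$, and the second only on $T$.
\end{proposition}
\begin{proof}
By the stochastic Fubini theorem, $E^1\int g\,dW=0$ and $E^1\int g^0\,dB=\int E^1g^0\,dB$. These identities hold whenever $E(\int_0^T(|g|^2+|g^0|^2)\,du)^{1/2}<\infty$, as is seen by approximation with elementary integrands. In particular, $\Pi Y\in\mathcal I$ has coefficients $\Pi f,\pi_1g,\Pi g^0$, and both $Y\mapsto\Pi Y$ and $Y\mapsto Y-E^1Y$ are contractions for each $\nI\cdot_t$.

For $Z\in\mathcal I$ and a continuous adapted $U$ put
\[
Q_t(U,Z)=|Z_0|^2+2\int_0^t\ip U{dZ}+[Z]_t,
\]
where $[Z]$ is the trace of the quadratic variation. If $U=Z-\Lambda$ with $\Lambda$ of finite variation and $\Lambda_0=0$, then It\^o's formula reads
\begin{equation}\label{itof}
|U_t|^2+2\int_0^t\ip U{d\Lambda}=Q_t(U,Z).
\end{equation}
If $E\sup_t|U_t|^2<\infty$, then the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
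\begin{equation}\label{bdg}
\begin{aligned}
E\sup_{s\le t}|Q_s(U,Z)|&\le\nI Z_t^2+C\nI Z_t\big(E\sup_{s\le t}|U_s|^2\big)^{1/2},\\
E\sup_{s\le t}|E^1Q_s(U,Z)|&\le\nI Z_t^2+C\nI Z_t\,\rho_t(U).
\end{aligned}
\end{equation}
Let $X,X'$ be two adapted solutions with square integrable suprema. By \eqref{itof} and Lemma \ref{lem:mon},
\[
E^1|X_s-X_s'|^2\le E^1Q_s(X-X',\Pi(Y-Y')),
\]
and \eqref{ito2} follows from \eqref{bdg}. It remains to prove existence and \eqref{ito1}.

\emph{Step 1. Bounded $g,g^0$.} Apply Example \ref{ex:hol} to the martingale part of $Y$. It yields jointly measurable $\delta$-approximations $V^\delta$ with $E\int_0^T|\dot V^\delta|^2dt<\infty$. Thus Theorem \ref{thm:sp} applies for a.e.\ $\omega^0$. By Lemma \ref{lem:app}, the map $Z\mapsto j_\lambda(Z,\law^1(Z))$ is a contraction of $\Lt(\Omega)$ which preserves $\F_t$-measurability. Hence the solutions $X^\lambda$ of \eqref{pen} are adapted. They converge uniformly in probability, so $X$ is continuous and adapted. By Proposition \ref{prop:est}(ii), $\rho_T(X)<\infty$.

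Let $\bar X=X-E^1X$, $\bar L=L-E^1L$, $\bar Y=\hat Y-E^1\hat Y$ and $G_t=\int_0^t\ip{\bar X}{d\bar L}$. Inequality \eqref{pair} is unchanged if $X,L$ are replaced by $\bar X,\bar L$. When we integrate it over $\tilde\omega\in\Omega^1$, the mixed terms vanish, and we get $G_t+E^1G_t\ge0$. By \eqref{itof},
\begin{equation}\label{supb}
|\bar X_t|^2\le Q_t(\bar X,\bar Y)+E^1Q_t(\bar X,\bar Y).
\end{equation}
Since $g,g^0$ are bounded and $\rho_T(X)<\infty$, the supremum of the right-hand side is integrable. Thus $E\sup_t|X_t|^2<\infty$. Now \eqref{supb} and \eqref{bdg} give $E\sup_t|\bar X_t|^2\le C\nI Y_T^2$. Furthermore, by \eqref{itof} and \eqref{var},
\[
E^1|X_t-a|^2+2rE^1|L|_t\le E^1Q_t(X-a,\hat Y-a)+2c\int_0^t\big(1+(E^1|X_u|^2)^{1/2}\big)\,du .
\]
By \eqref{bdg} this yields $\rho_T(X)^2+E|L|_T\le C(1+\nI Y_T^2)$. Together the two estimates prove \eqref{ito1}.

\emph{Step 2. General $g,g^0$.} Truncating $g,g^0$, we find $Y^n$ as in Step 1 with $\sum_n\nI{Y^n-Y}_T<\infty$. Let $X^n=\Gamma(Y^n)$. By \eqref{ito1}, \eqref{ito2} and Doob's inequality, the following holds for a.e.\ $\omega^0$: $X^n$ converges in $C([0,T];\Lt(\Omega^1))$, $E^1\sup_t|\hat Y^n_t-\hat Y_t|^2\to0$, and $\liminf_nE^1|L^n|_T<\infty$. By \eqref{pair} and Theorem \ref{thm:ucp}, applied to a subsequence depending on $\omega^0$, the limit has a continuous modification on $\Omega^1$. By Fubini's theorem the variables $X_q=\lim_nX^n_q$, $q$ rational, therefore extend a.s.\ to a continuous adapted process $X$. It satisfies $\law^1(X_t)\in\K$ for all $t$, and Fatou's lemma gives \eqref{ito1} for $X$ and $L=\hat Y-X$.

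For fixed $m$, $E\sup_t|\int_0^t\ip{X^n-X}{d\hat Y^m}|\to0$, because $\rho_T(X^n-X)\to0$ and $\hat Y^m$ has bounded diffusion coefficients. By \eqref{ito1}, replacing $\hat Y^m$ by $\hat Y$ changes this expression by at most a constant times $\nI{Y^m-Y}_T$, uniformly in $n$. It follows that
\[
E\sup_t|Q_t(X^n,\hat Y^n)-Q_t(X,\hat Y)|\to0 .
\]
Pass to a subsequence and use \eqref{itof}. For a.e.\ $\omega^0$ and all $t$ we get $\int_0^t\ip{X^n}{dL^n}\to\int_0^t\ip X{dL}$ in $\mathbb L^1(\Omega^1)$. Hence conditions (ii) and (iii) of Definition \ref{def:sp} pass to the limit.
\end{proof}

\begin{theorem}\label{thm:sde}
Assume {\rm(H), (A1)} and {\rm(A2)}. Let $X_0$ be square integrable and $\F_0$-measurable with $\law^1(X_0)\in\K$ a.s. Then \eqref{sde} has a unique strong solution $(X,K)$, and $E|\Pi K|_T<\infty$. If $X^\lambda$ solves \eqref{sde} with $K$ replaced by $\int_0^\cdot A_\lambda X^\lambda_u\,du$, then $\rho_T(X^\lambda-X)\to0$ as $\lambda\to0$.
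\end{theorem}
\begin{proof}
Let $Y\in\mathcal I$ with $Y_0=X_0$. Define $\Psi(Y)$ as the sum of $X_0$ and the three integrals in \eqref{sde}, evaluated at $X=\Gamma(Y)$ and $\mu_s=\law^1(X_s)$. By (A1), (A2) and \eqref{ito1}, $\Psi(Y)\in\mathcal I$. Since $\W_2^2(\law^1(Z),\law^1(Z'))\le E^1|Z-Z'|^2$, estimate \eqref{ito2} gives
\[
\nI{\Psi(Y)-\Psi(Y')}_t^2\le C\int_0^t\nI{Y-Y'}_s^2\,ds .
\]
Some power of $\Psi$ is therefore a strict contraction, and $\Psi$ has a unique fixed point $Y$. A pair $(X,K)$ is a strong solution if and only if $X+K$ is a fixed point and $X=\Gamma(X+K)$. This proves the first assertion.

The operator $A_\lambda$ also satisfies (H). By Remark \ref{rem:sp}(c), its solution map $\Gamma^\lambda$ is given by \eqref{pen}. Hence $X^\lambda$ exists, and $\Gamma^\lambda$ satisfies \eqref{ito2} with the same constant. Gronwall's lemma gives
\[
\rho_T(X^\lambda-X)\le C\rho_T(\Gamma^\lambda(Y)-\Gamma(Y)).
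\]
By \eqref{ito2} it suffices to show that the right-hand side tends to zero when $Y$ has bounded diffusion coefficients. This follows from Theorem \ref{thm:sp} by dominated convergence in $\omega^0$. The domination is provided by \eqref{unif} and the formula for $\zeta$.
\end{proof}

In the case of reflection $X^\lambda$ is the approximation introduced in \cite{ja}. The weak solution constructed there thus has the law of our strong solution.

\section{Particle systems}

We keep the assumptions of Theorem \ref{thm:sde}. In addition, we suppose that the coefficients are nonrandom and that $X_0$ does not depend on $\omega^0$. Let $(X,K)$ be the solution and $Y=X+K$. For a variable $Z$ on $\Omega$ we define its copies on $\Omega^0\times(\Omega^1)^{\mathbb N}$ by $Z^i=Z(\omega^0,\omega_i)$, and we write $\mathbf Z=(Z^1,\dots,Z^N)$.

Following Tanaka \cite{ta2} (see also \cite{cdfm,cdf}), we regard $x\in(\R^d)^N$ as a random variable on $\{1,\dots,N\}$ with the uniform measure. Its law $\mu_x$ is the empirical measure, and we denote the norm and the scalar product of this $\Lt$ space by $|\cdot|_N$ and $\ip\cdot\cdot_N$. The particle system is
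\begin{equation}\label{part}
\begin{gathered}
y^i_t=x^i_0+\int_0^tb(s,x_s^i,\mu_{x_s})\,ds+\int_0^t\sigma(s,x^i_s,\mu_{x_s})\,dW_s^i+\int_0^t\sigma^0(s,x_s^i,\mu_{x_s})\,dB_s,\\
(x,k)=\SP(y)\quad\text{on }\{1,\dots,N\}.
\end{gathered}
\end{equation}
In the case of reflection this is the SDE with normal reflection in the convex set $\{x:\mu_x\in\K\}$. The initial value $x_0$ is square integrable and measurable at time zero, and $\mu_{x_0}\in\K$. System \eqref{part} has a unique strong solution. Indeed, Theorem \ref{thm:sde} applies with $\{1,\dots,N\}$ as the second factor and $(B,W^1,\dots,W^N)$ as the common noise. The constants in Proposition \ref{prop:ito} do not depend on $N$.

We use two forms of the law of large numbers. If $Z$ is square integrable with values in a separable Banach space, then $E\W_2^2(\mu_{\mathbf Z},\law^1(Z))\to0$. If $Z$ is a continuous process with $E\sup_t|Z_t|^2<\infty$, then $E\sup_t|\mathbf Z_t|_N^2\to\rho_T(Z)^2$.

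Set $\varepsilon_N=E|x_0-\bX_0|_N^2$. If $x_0$ is the projection of $\bX_0$ on $\{x:\mu_x\in\K\}$, then Lemma \ref{lem:app}(ii) gives $\varepsilon_N\le E\W_2^2(\mu_{\bX_0},\mu_0)\to0$.

\begin{theorem}\label{thm:chaos}
If $\varepsilon_N\to0$, then
\begin{enumerate}[\bf(i)]
\item $E\sup_t|x_t-\bX_t|_N^2\to0$,
\item $\frac1N\sum_{i=1}^NE\big(1\wedge\sup_t|x^i_t-X_t^i|\big)\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For an input $Y'$ with $Y_0'=X_0$, let $X(Y')$ be the solution on $\Omega^1$. Let $z(Y')$ be the solution on $\{1,\dots,N\}$ for the input $\mathbf Y'+x_0-\bX_0$. Proposition \ref{prop:ito} defines both when $Y'\in\mathcal I$. Applied with constant filtrations and no Wiener processes, it also defines them when $Y'\in\V$ is not adapted. By \eqref{ito2}, (A2) and Gronwall's lemma,
\begin{equation}\label{gr}
E\sup_t|x_t-z_t(Y)|_N^2\le C\int_0^T\Big(E|z_s(Y)-\bX_s|_N^2+E\W_2^2(\mu_{\bX_s},\mu_s)\Big)\,ds .
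\end{equation}
It therefore suffices to show that $\Delta(Y)=0$, where
\[
\Delta(Y')=\limsup_N\big(E\sup_t|z_t(Y')-\bX_t(Y')|_N^2\big)^{1/2}.
\]

First let $Y'=V\in\V$. Regard $(V,X(V))$ as a square integrable variable in $H^1([0,T];\R^d)\times C([0,T];\R^d)$. Let $d_N$ be the $\W_2$ distance between the empirical measure of its $N$ copies and its conditional law. Then $Ed_N^2\to0$. Fix an outcome and realize an optimal coupling by a uniform index $I$ and a pair $(V^*,X^*)$ with law $\law^1(V,X(V))$. By Remark \ref{rem:sp}(a), $z^I(V)$ and $X^*$ solve the Skorokhod problems for $V^I+x_0^I-X_0^I$ and $V^*$ on one probability space. Proposition \ref{prop:est}(iii) with $\delta=0$ and the triangle inequality give
\[
\sup_t|z_t(V)-\bX_t(V)|_N\le C(d_N+|x_0-\bX_0|_N).
\]
Hence $\Delta(V)=0$.

Next let $Y'\in\mathcal I$ have bounded diffusion coefficients, and let $V^\delta$ be as in Step 1 of the proof of Proposition \ref{prop:ito}. We apply \eqref{wz} on $\{1,\dots,N\}$ and on $\Omega^1$, and use the law of large numbers. This gives $\Delta(Y')\le\Delta(V^\delta)+C(Y')\sqrt\delta$, so $\Delta(Y')=0$. In the same way \eqref{ito2} gives $\Delta(Y)\le\Delta(Y')+C\nI{Y-Y'}_T$. Hence $\Delta(Y)=0$.

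(ii) Put $\theta_N=\frac1N\sum_i1\wedge\sup_t|x_t^i-X_t^i|$ and $v_N=\frac1N\sum_i|(\Pi k)^i|_T$. By (i), (A2) and Doob's inequality, $\frac1N\sum_iE\sup_t|y_t^i-Y_t^i|^2\to0$. By \eqref{ito1}, $\sup_NEv_N<\infty$. Any subsequence has a further subsequence along which, a.s.,
\[
\sup_t|x_t-\bX_t|_N\to0,\qquad\frac1N\sum_i\sup_t|y_t^i-Y_t^i|^2\to0,
\]
and the empirical measure of the paths $(Y^i,X^i)$ tends to $\law^1(Y,X)$ in $\W_2$.

Fix such an outcome. Gluing optimal couplings, we obtain uniform indices $I_N$ and a pair $(Y^*,X^*)$ on one space such that $(Y^{I_N},X^{I_N})\to(Y^*,X^*)$ in mean square for the supremum norm. Along any subsequence on which $v_N$ is bounded, Theorem \ref{thm:ucp} applies to $x^{I_N}=\hat y^{I_N}-(\Pi k)^{I_N}$. It shows that $x^{I_N}\to X^*$ uniformly in probability, and so $\theta_N\to0$. Thus $\theta_N\mathbf 1_{\{v_N\le m\}}\to0$ a.s.\ for every $m$. Since $\theta_N\le1$ and $P(v_N>m)\le C/m$, assertion (ii) follows.
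\end{proof}

For the rate we use two consequences of \cite[Theorem 1]{fg}. Let $d_*=\max(d,4)$ and $w_N=N^{-1/d_*}\log(1+N)$, and let $\nu^N$ be the empirical measure of $N$ independent samples from $\nu\in\mathcal P_2(\R^d)$. Then
\begin{equation}\label{fg}
E\W_1(\nu^N,\nu)\le Cw_N\Big(\int|x|^2d\nu\Big)^{1/2},\qquad E\W_2^2(\nu^N,\nu)\le Cw_N^2\sup_{x\in\supp\nu}|x|^2,
\end{equation}
where $C$ depends only on $d$.

\begin{theorem}\label{thm:rate}
Consider the case of reflection. Assume that all measures in $\K$ are carried by a ball $\{|x|\le R\}$ and that the coefficients are bounded for $|x|\le R$, $\mu\in\K$. Then for every $\gamma<1/(2d_*)$ there is $C_\gamma$ such that
\[
\sup_tE|x_t-\bX_t|_N^2\le C_\gamma(\varepsilon_N+N^{-\gamma}),\qquad N\ge1 .
\]
If $x_0$ is the projection of $\bX_0$, the term $\varepsilon_N$ can be omitted.
\end{theorem}
\begin{proof}
Fix $\kappa\in(0,1/2)$ and $\delta\le\delta_0$. By \eqref{hol}, $Y$ has a $\delta$-approximation $V$ with $E\int_0^T|\dot V|^2dt\le C\delta^{2-2/\kappa}$. Put $Z=X(V)$ and $z=z(V)$. By \eqref{wz},
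\begin{equation}\label{r1}
\sup_tE|z_t(Y)-z_t|_N^2+\sup_tE|\bX_t-\mathbf Z_t|_N^2\le C\delta .
\end{equation}
By Theorems \ref{thm:sp} and \ref{thm:br}, $\dot Z=\dot V-\xi$ and $\dot z=\dot{\mathbf V}-\eta$. Here, for a.e.\ $t$, the pairs $(Z_t,\xi_t)$ and $(z_t,\eta_t)$ belong to $A$, $E^1|\xi_t|^2\le E^1|\dot V_t|^2$ and $|\eta_t|_N\le|\dot{\mathbf V}_t|_N$. Dropping the index $t$, we have
\[
\frac12\frac d{dt}|z-\mathbf Z|_N^2=\ip{\mathbf Z-z}{\eta}_N+\ip{z}{\boldsymbol\xi}_N-\ip{\mathbf Z}{\boldsymbol\xi}_N .
\]
Since $\eta$ is normal at $z$, Lemma \ref{lem:app}(ii) gives
\[
\ip{\mathbf Z-z}\eta_N\le|\eta|_N\,\W_2(\mu_{\mathbf Z},\law^1(Z)).
\]
Next, couple a uniform index $I$ with a pair $(Z^*,\xi^*)$ of law $\law^1(Z,\xi)$ so that $(\xi^I,\xi^*)$ is optimal for $\W_1$. The variable $z^I$ has its law in $\K$, it is bounded by $R$, and $\xi^*$ is normal at $Z^*$. Hence
\[
\ip z{\boldsymbol\xi}_N\le E^1\ip Z\xi+R\,\W_1(\mu_{\boldsymbol\xi},\law^1(\xi)).
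\]
The variable $E^1\ip Z\xi-\ip{\mathbf Z}{\boldsymbol\xi}_N$ has mean zero. Applying \eqref{fg} for fixed $\omega^0$, we therefore get
\[
\sup_tE|z_t-\mathbf Z_t|_N^2\le\varepsilon_N+Cw_N\int_0^T(E|\dot V_t|^2)^{1/2}dt\le\varepsilon_N+Cw_N\delta^{1-1/\kappa}.
\]
Together with \eqref{r1}, \eqref{gr} and \eqref{fg}, this yields
\[
\sup_tE|x_t-\bX_t|_N^2\le C\big(\varepsilon_N+\delta+w_N\delta^{1-1/\kappa}+w_N^2\big).
\]
It remains to take $\delta=\min(\delta_0,w_N^\kappa)$ with $\kappa$ close to $1/2$. For the projection, $\varepsilon_N\le Cw_N^2$ by \eqref{fg}.
\end{proof}

\begin{remark}
(a) Theorem \ref{thm:rate} applies to the model of \cite{cdf} with a constant prescribed mean and a Lipschitz drift. In that case it replaces the logarithmic rate by a polynomial one.

(b) We do not claim that the exponent is optimal, but it must decay like $1/d$. Let $d\ge2$, let $\nu$ be the uniform law on the unit sphere, let $\K$ consist of the laws dominated by $\nu$ in the convex order, and let $X_0$ have law $\nu$. Suppose that $\mu_x\in\K$. The function $y\mapsto|y|^2-\min_i|y-x^i|^2$ is convex, so
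\[
|x|_N^2\le1-\int\min_i|y-x^i|^2\,\nu(dy)\le1-c_dN^{-2/(d-1)}.
\]
The last inequality holds because a ball of radius $s$ has $\nu$-measure at most $C_ds^{d-1}$. Since $|\bX_0|_N=1$, every admissible $x_0$ satisfies $\varepsilon_N\ge\frac14c_d^2N^{-4/(d-1)}$.
\end{remark}

\section{Appendix. Law invariant monotone operators}

For a maximal monotone operator in a Hilbert space, $J_\lambda$ is a contraction and $A_\lambda$ is monotone and Lipschitz continuous. The closure of the domain is convex, and $J_\lambda$ tends pointwise to the projection on it as $\lambda\to0$. These facts and the next theorem can be found in \cite[Chapters II and III]{br}.

\begin{theorem}\label{thm:br}
Let $A$ be maximal monotone in a Hilbert space $\mathbb H$, let $D$ be the closure of its domain, $u_0\in D$ and $f\in\mathbb L^2(0,T;\mathbb H)$. As $\lambda\to0$, the solutions of $\dot u_\lambda+A_\lambda u_\lambda=f$, $u_\lambda(0)=u_0$, converge uniformly to a function $u$ with values in $D$. If $A$ is the normal cone of $D$, then $u$ is absolutely continuous, and $f-\dot u\in Au$ and $\|f-\dot u\|\le\|f\|$ a.e.
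\end{theorem}

The structure of the resolvent in the next lemma is known from \cite{css}, and (iii) is familiar from the theory of law invariant risk measures. We give proofs because we use these facts on arbitrary probability spaces, including finite ones.

\begin{lemma}\label{lem:app}
Assume {\rm(H)}. On every probability space the following holds.
\begin{enumerate}[\bf(i)]
\item $A$ is maximal monotone and $J_\lambda Z=j_\lambda(Z,\law(Z))$. The function $j_\lambda$ does not depend on the space, is continuous on $\{(z,\mu):z\in\supp\mu\}$, and is $1$-Lipschitz in $z$.
\item $D$ is the closure of the domain of $A$, and $\operatorname{dist}(Z,D)=\inf_{\nu\in\K}\W_2(\law(Z),\nu)$.
\item If $Z\in D$, then $E(Z|\mathcal H)\in D$ for every sub-$\sigma$-field $\mathcal H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any two pairs can be realized jointly on $[0,1]$, so $A$ is monotone. Let $(X,\xi)\in A$ and $F=\{\ip{X-\tilde X}{\xi-\tilde\xi}<0\}$. The pair equal to $(\tilde X,\tilde\xi)$ on $F$ and to $(X,\xi)$ elsewhere has the same law as $(X,\xi)$. Monotonicity then shows that $F$ is null. Thus the support of each element of $\bA$ is a monotone subset of $\R^d\times\R^d$.

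Given $Z$ with law $\mu$, take $Z'$ with law $\mu$ on $[0,1]$ and write $Z'=X'+\lambda\xi'$ with $(X',\xi')\in A$. On the support of $\law(X',\xi')$ we have $|x-x'|\le|x+\lambda y-x'-\lambda y'|$. Hence $X'=j(Z')$ for a $1$-Lipschitz map $j=j_\lambda(\cdot,\mu)$ on $\supp\mu$. Then $(j(Z),(Z-j(Z))/\lambda)\in A$, and $A$ is maximal by Minty's theorem.

Let $(z_n,\mu_n)\to(z,\mu)$, and realize these laws by variables $Z_n\to Z$ in $\Lt$. Almost surely,
\[
|j_\lambda(z_n,\mu_n)-j_\lambda(z,\mu)|\le|z_n-Z_n|+|J_\lambda Z_n-J_\lambda Z|+|Z-z|.
\]
The right-hand side tends in probability to $2|Z-z|$, whose essential infimum is zero. This proves continuity.

(ii) The distance from $Z$ to the domain of $A$ equals $\lim_{\lambda\to0}\|Z-J_\lambda Z\|$. By (i) it depends only on $\law(Z)$. It is clearly at least $\inf_{\nu\in\K}\W_2(\law(Z),\nu)$. Realizing optimal couplings on $[0,1]$ gives the opposite inequality. Both assertions follow.

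(iii) Let $U=E(Z|\mathcal H)$. On the extension take $Z_1,Z_2,\dots$ which are conditionally independent given $U$, with $\law(Z_i,U)=\law(Z,U)$. Their averages belong to the closed convex set $D$ and converge in $\Lt$ to $E(Z|U)=U$.
\end{proof}

\end{document}
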